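# Binary black hole inspirals reveal their eccentricity without a phase model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rapid estimates of orbital eccentricity compare the harmonics of a gravitational-wave inspiral. Existing methods need a model of the harmonics' frequency tracks or phases, and the time-frequency method reaches a width of about 0.2 that does not shrink with the signal-to-noise ratio (SNR) $\rho$. We construct an estimator from track energies that leaves both orbital phases and the overall amplitude as unknown smooth functions. For long inspirals in coloured Gaussian noise, we prove that its error is asymptotically normal and proportional to $1/\rho$. The constant is optimal for this signal class, even among estimators that are given the true phases. The result holds when $\rho$ grows like an arbitrarily small power of the number of orbits. It covers any mass ratio, arbitrary spins and eccentricities between 0 and 0.4 at 10 Hz. No knowledge of masses or spins is needed while $\rho v^2\ll1$, where $v$ is the orbital speed. All results are analytical.

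## I. Introduction

Gravitational radiation circularises a binary black hole long before merger, unless the binary was assembled or perturbed at small separation. Eccentricity in the band of the LIGO-Virgo-KAGRA detectors therefore points to dynamical formation [1]. Measuring it by Bayesian inference is expensive, and the answer can depend on the waveform model [2]. This motivates methods that read it from the relative strength of the eccentric harmonics.

Fernandes, Tiwari and Pai [3], building on [4], do so with energies collected along tracks in a Q-transform. For equal-mass, non-spinning binaries at $\rho=100$ they obtain a median width $\Delta e=0.17$. They find no improvement at higher SNR, and biases for spins above 0.1 or a different waveform model. They leave unequal masses open. Patterson, Tomson and Fairhurst [5] instead apply a matched filter to each harmonic. This requires phase-accurate templates, and their treatment omits precession and higher multipoles.

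Here we show that suitably collected track energies reach the precision of ideal matched-filter amplitude ratios with no templates and no track model. We also show that no estimator can do better without modelling more of the signal. We know of no earlier eccentricity estimator with either guarantee.

Section II defines the signals. Section III reviews earlier methods and constructs the estimator. Section IV states the results, and Section V compares them with earlier work. The appendices contain the proofs.

## II. Inspiralling eccentric systems

### A. Harmonic decomposition

We set $G=c=1$ and measure time in units of a typical orbital period. Let $l$ be the mean anomaly and $\Phi$ the periastron angle, with frequencies $f_r=\dot l/2\pi$ and $f_a=\dot\Phi/2\pi$. Write $\varepsilon$ for the instantaneous eccentricity. The quadrupole strain in one detector is [6,7]

$$h=\mathrm{Re}\Big[a\sum_{n\ne0}u_n(\varepsilon)\,\mathrm e^{i(nl+2\Phi)}\Big]+a_0\sum_{n\ge1}J_n(n\varepsilon)\cos nl. \tag{1}$$

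The slowly varying factors $a$ and $a_0$ contain the distance and orientation, and $|a_0|\le|a|$. With $\kappa=\varepsilon/(1+\sqrt{1-\varepsilon^2})$,

$$u_n=\frac{nB_n}{2(1+\kappa^2)^2},\qquad B_n=J_{n-2}-2\kappa J_{n-1}+2\kappa^3J_{n+1}-\kappa^4J_{n+2}, \tag{2}$$

where the Bessel functions have argument $n\varepsilon$ (Appendix A).

Harmonic $n$ follows the track $f_n=nf_r+2f_a$, and $n=2$ is the fundamental. The eccentricity decays according to [6]

$$f_2\propto\varepsilon^{-18/19}(1-\varepsilon^2)^{3/2}(304+121\varepsilon^2)^{-1305/2299}. \tag{3}$$

Our target is $e\equiv e_{10}$, the value of $\varepsilon$ at $f_2=10$ Hz. Neither (2) nor (3) involves the masses or spins.

At fixed mass ratio, the binary spends a time $N\asymp v^{-5}$ in a fixed band, and $f_a\asymp v^2\asymp N^{-2/5}$. We keep the secular phases $l$ and $\Phi$ exact. From orbit-averaged post-Newtonian (PN) theory [8,9] we take the corrections to (1) to be the following.

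1. Unequal masses add lines of relative amplitude $O(v)$ at $nf_r+mf_a$, with $m=\pm1,\pm3$.
2. Precession adds lines at $nf_r+mf_a$, with $m=0,\pm2$, multiplied by $\sigma_i$ or $\bar\sigma_i$. Here $\sigma_i=O(v)$ is the complex component of spin $i$ transverse to the total angular momentum, divided by the orbital angular momentum. With $\mu_i$ the mass fraction of the companion,
$$\dot\sigma_i=2\pi i f_{p,i}\,\sigma_i+O(v^4),\qquad f_{p,i}=\tfrac16\mu_i(4-\mu_i)f_a<\tfrac12f_a. \tag{4}$$
3. Everything else, including corrections to (2) and (3), is uniformly of relative size $O(v^2)$.

The first correction is the obstacle for unequal masses. At inclination $\iota$ and total mass $M$, the $(3,3)$ multipole of a circular binary has relative amplitude $\tfrac98v\sin\iota\,|m_1-m_2|/M$. It lies only $f_a$ above the $n=3$ track, whose relative amplitude is $9\varepsilon/4$. A method that does not resolve $f_a$ mistakes mass asymmetry for eccentricity.

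### B. A signal model with free phases

On the window $0\le t\le N$, let

$$h=\mathrm{Re}\sum_{j\ge1}z_j,\qquad z_j=\mathcal A\,A_j(t/N)\,\mathrm e^{2\pi iN\psi_j(t/N)},\qquad f_j=\psi_j'(t/N). \tag{5}$$

We scale the $A_j$ so that $\rho=\mathcal A\sqrt N$. A *component* is a line $z_j$, or its mirror $\bar z_j$ at frequency $-f_j$. For some $g>0$, put $\Delta=gN^{-2/5}$ and assume the following at all times.

**C1 (smoothness).** The complex $A_j$ and real $\psi_j$ are smooth. Each derivative of $\psi_j$ is bounded by a polynomial in $j$. The $A_j$ and each of their derivatives decay faster than any power of $j$.

**C2 (calibration).** A finite set $\mathcal N\supseteq\{2,3\}$ of lines, the *tracks*, satisfies $f_n=f_2+(n-2)(f_3-f_2)>0$ and

$$|z_n(t)|^2=|a(t)|^2\,U_n(f_2(t),e).$$

The $U_n$ are known, smooth and positive, and $\partial_e(U_3/U_2)>0$. The amplitude $A_2$ is real and at least $g$. The true $e$ lies at least $g$ inside a known compact interval $\mathcal E$.

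**C3 (separation).** Each track is at least $\Delta$ in frequency from every other component.

**C4 (identification).** We have $f_2+\Delta\le f_3\le\frac32f_2-\Delta$. Consider any open frequency interval of length at most $\Delta$. If it excludes $\pm f_2$, the amplitudes of its components sum to at most $(1-g)|z_2|$. If it excludes $f_3$ and lies within $(f_2,\frac32f_2)$, they sum to at most $(1-g)|z_3|$.

The phases, the envelope $a(t)$ and all other lines are unknown. They may depend on $N$, provided the bounds do not. The *Newtonian calibration* is $U_n=u_n^2$, with $\varepsilon$ given by (3).

### C. Measurability

The data are $d=h+\xi$, where $\xi$ is stationary Gaussian noise with known one-sided spectrum $S(f)$. We take $S$ to be even, smooth, positive and constant at large $|f|$. Define

$$\ell_n=\tfrac12\partial_e\ln U_n,\qquad \bar\ell=\frac{\sum_n\ell_nU_n/S(f_n)}{\sum_nU_n/S(f_n)},$$

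$$I=\sum_{n\in\mathcal N}\int_0^N(\ell_n-\bar\ell)^2\,\frac{|z_n|^2}{S(f_n)}\,dt. \tag{6}$$

Since $\ell_3>\ell_2$, we have $I\asymp\rho^2$. We will show that $I^{-1/2}$ is the best possible error.

## III. Constraining eccentricity

### A. Review of existing approaches

#### 1. Track energies

Sums of pixel energy along model tracks have been used for higher multipoles [10] and for eccentricity [3,4]. In [3], the energies $E_2$ and $E_3$ enter the likelihood

$$\mathcal L=E_2E_3\exp\big(-|E_3/E_2-E_3^*/E_2^*|\big),$$

where stars denote tabulated values. At low eccentricity, a multiple of $E_2^2$ replaces $E_2E_3$.

That work attributes the lack of improvement with SNR to spectral leakage. There is also a second cause. Rescaling the data leaves the pixel selection unchanged and multiplies $\mathcal L$ by a constant. The posterior for $\rho\hat h+\xi$ thus equals that for $\hat h+\xi/\rho$. Raising the SNR removes noise from the posterior but does not concentrate it. We address both causes below.

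#### 2. Harmonic matched filters

Patterson et al. [5] generate a template for each harmonic and map the ratios of their SNRs to $e$. Singh et al. [11] apply this decomposition to populations, and Wang et al. [12] use harmonic powers for extremely large mass ratios. The rapid classifier of [13] is trained on simulated waveforms. All of these depend on a model of the phase evolution.

### B. Methodology

Fix $0<\delta<1$. Choose a segment length, a bandwidth and a polynomial degree,

$$L=N^{1-\delta/4},\qquad b=N^{-1+\delta/2},\qquad p=\lceil4/\delta\rceil,$$

with $L$ rounded so that $N/L$ is an integer.

We split the data by a standard randomisation [14]. Draw independent noise $\xi'$ with spectrum $S$ and set

$$d^{(1)}=d+\xi'\ln N,\qquad d^{(2)}=d-\xi'/\ln N.$$

The two noises are uncorrelated, hence independent. The first copy locates the tracks. The second, whose spectrum tends to $S$, measures their energies.

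#### 1. Energy collection

Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to 1 on $[-\frac12,\frac12]$ and zero outside $[-1,1]$. Such flat-top windows are known to suppress bias [15]. Write $\chi_b$ for the filter with frequency response $\chi(f/b)$.

Let $0\le w\le1$ be a taper supported in $(L,N-L)$, equal to 1 on $[2L,N-2L]$, with $w^{(k)}=O(L^{-k})$. Given approximate tracks $F_n(t)$, define

$$y_n=K_nd^{(2)},\qquad K_nd=2\chi_b\big[w\,\mathrm e^{-i\Theta_n}d\big],\qquad\Theta_n=2\pi\!\int\! F_n\,dt. \tag{7}$$

Thus $|y_n(t)|^2$ is the energy of a de-chirped pixel on track $n$. Ideally $y_n$ would equal $x_n=wz_n\mathrm e^{-i\Theta_n}$, whose modulus does not depend on the error in $F_n$. Below, $\|\cdot\|$ is the $L^2(dt)$ norm.

**Lemma 1.** *Assume C1, C3 and*

$$\sup_t|\partial_t^k(F_n-f_n)|=O(L^{-1-k})\quad\text{for all }k\ge0. \tag{8}$$

*Then $\|K_nh-x_n\|=O(\rho N^{-r})$ for every $r>0$.*

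The leakage, including that from the $(3,3)$ multipole, is therefore smaller than any power of $1/N$.

#### 2. Locating the tracks

We use a higher-degree version of the local chirp searches in [16]. Let $t_i=iL$ for $0<i<N/L$. Consider polynomials $P(\tau)=\sum_{k=1}^p\theta_k\tau^k$ with $\theta_k\in N^{-1}\mathbb Z$ and $|\theta_k|\le N$, and compute

$$Z_i(P)=\int_{-1}^1d^{(1)}(t_i+L\tau)\,\mathrm e^{-2\pi iP(\tau)}\,d\tau.$$

For track 2, maximise $|Z_i|$ over $\theta_1\ge0$, and call the resulting central frequency $F=\theta_1/L$. For track 3, maximise over $F+b\le\theta_1/L\le\frac32F-b$.

Join the local frequencies $P'((t-t_i)/L)/L$ with a smooth partition of unity, subordinate to the segments and with $k$th derivatives $O(L^{-k})$. This gives $F_2$ and $F_3$. Set $F_n=F_2+(n-2)(F_3-F_2)$.

The calibration needs a sharper value of $f_2$. Apply (7) with $n=2$ to $d^{(1)}$, using a taper supported in $(0,N)$ and equal to 1 on $[L,N-L]$. Call the output $y$, and put $\tilde F_2=F_2+\mathrm{Im}(\dot y/y)/2\pi$.

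**Lemma 2.** *Assume C1–C4 and $N^\delta\le\rho\le N^{1/\delta}$. Then (8) holds with probability tending to one, and $\sup_{[L,N-L]}|\tilde F_2-f_2|=o_P(1/\rho)$.*

The subscript $P$ denotes an order estimate that holds in probability.

#### 3. Choice of statistic

For a trial value $e'$, use the signed weights $c_n=(\ell_n-\bar\ell)/S(F_n)$ on $[L,N-L]$, and zero elsewhere. Here $U_n$ is evaluated at $(\tilde F_2,e')$ and $S$ at $F_n$. Define

$$T(e')=\sum_{n\in\mathcal N}\int c_n(t,e')\,\big[|y_n(t)|^2-\nu_n(t)\big]\,dt, \tag{9}$$

where $\nu_n$ is the known mean of $|y_n|^2$ for pure noise. The weights follow the efficient-score principle of semiparametric statistics [17]. They satisfy

$$\sum_nc_nU_n=0\quad\text{at every time}, \tag{10}$$

so the unknown envelope cancels at the true eccentricity.

To estimate $e$, first take the smallest root in $\mathcal E$ of the version of $T$ built from tracks 2 and 3 alone. Then let $\hat e$ be the nearest root of the full $T$.

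## IV. Results

### A. Precision and optimality

**Theorem 1.** *Assume C1–C4 and $N^\delta\le\rho\le N^{1/\delta}$. As $N\to\infty$, the error $\sqrt I\,(\hat e-e)$ converges in distribution to a standard normal variable $Z$.*

Since $\delta$ is arbitrary, this includes $\rho^2\ll N$. In that regime the SNR in each pixel of a fixed-$Q$ transform tends to zero.

**Theorem 2.** *Through each such signal passes a family $h_{e'}$ with eccentricity $e'$ and identical phases, satisfying C1–C4 with $g$ halved for $e'$ near $e$. For every estimator $\tilde e$, even one given those phases, and every $z>0$,*

$$\lim_{R\to\infty}\liminf_{N\to\infty}\ \sup_{\sqrt I|e'-e|\le R}\Pr\nolimits_{e'}\big(\sqrt I\,|\tilde e-e'|>z\big)\ \ge\ \Pr(|Z|>z).$$

Theorem 1 allows the signal to vary with $N$, so $\hat e$ attains this bound. Ignorance of the phases costs nothing at leading order.

### B. Unequal masses and arbitrary spins

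**Theorem 3.** *Consider the PN inspirals of Section II A in a fixed band with $f_2\ge10$ Hz. Allow any fixed mass ratio, any spins, any fixed orientation with $a\ne0$, and any fixed $e$ in the interior of $\mathcal E\subset(0,0.4]$. Let $N\to\infty$ with $\rho\ge N^\delta$ and $\rho v^2\to0$. Then the conclusion of Theorem 1 holds with the Newtonian calibration, for any finite set $\mathcal N\supseteq\{2,3\}$ of positive harmonics.*

This estimator uses only (2), (3) and the noise spectrum. A phase template accurate to a radian would need terms through relative order $v^5$.

For louder signals, PN corrections [8] must be included in $U_n$ before Theorem 1 is applied. Masses and spins then enter only through those amplitude corrections.

### C. Signals of finite length

The same energies give a confidence set at any $N$. Fix the approximate tracks and the weights, chosen in any way that is independent of $d^{(2)}$ and respects (10). Let $\eta<1$ bound the relative error in the track amplitudes. Precisely, suppose that at the true $e$, for some envelope $a_*(t)\ge0$,

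$$\sum_n\int|c_n|\big(|K_nh|-a_*\sqrt{U_n}\big)^2dt\le\eta^2\sum_n\int|c_n|\,a_*^2U_n\,dt. \tag{11}$$

This allowance covers leakage, crossing lines and calibration error.

For any bounded weights $c$, whitening and diagonalising gives $\sum_n\int c_n|y_n|^2dt=\sum_i\lambda_iX_i^2$. The $X_i$ are independent unit-variance Gaussians, and $\sum|\lambda_i|<\infty$. For $0<2s<1/\max|\lambda_i|$, define

$$G_s[c]=\sum_i\Big[\frac{\lambda_iX_i^2}{1+2s\lambda_i}-\frac{\ln(1+2s\lambda_i)}{2s}\Big].$$

**Proposition.** *Let $H=\ln(2/\alpha)$, and choose $s$ independently of $d^{(2)}$. Under (11), the set of $e'$ satisfying*

$$G_s\big[\pm c-2\eta|c|\big]\le H/s\quad\text{for both signs}$$

*contains $e$ with probability at least $1-\alpha$. In the setting of Theorem 1, if $\eta=o(1/\rho)$ and $2Is^2/H\to1$, its part near $e$ has asymptotic half-width $\sqrt{2H/I}$.*

## V. Comparison with earlier constraints

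The ideal form of the method of [5] measures amplitude ratios with the true phases, and also knows $a(t)$ up to a constant. By the calculation in Appendix D, its information is

$$I+\min_{\ell_0\in\mathbb R}\int(\bar\ell-\ell_0)^2\sum_n\frac{|z_n|^2}{S(f_n)}\,dt.$$

Since $\bar\ell=O(e)$, this exceeds $I$ only by a fraction $O(e^2)$. Our estimator reaches that precision without templates, and in the presence of precession and higher multipoles.

For small $e$, we have $\ell_1\simeq\ell_3\simeq1/e$. Hence $I\simeq\rho_{\rm ecc}^2/e^2$, where $\rho_{\rm ecc}$ is the combined SNR of harmonics 1 and 3. Singh et al. [11] find $\rho_{\rm ecc}\approx e\rho$ as a rule of thumb at O4 sensitivity. This gives the following widths.

| Method | Width at $\rho=100$ | Dependence on SNR |
|---|---|---|
| Ref. [3], non-spinning | 0.17 | none found |
| Theorem 1, 90% interval | about 0.033 | $3.3/\rho$ |
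| Proposition, 90% set, negligible $\eta$ | about 0.049 | $4.9/\rho$ |

The last two rows evaluate asymptotic formulae and are only indicative. The first row is a contour extent in A+ noise. Moreover, the systems in [3] complete only tens to hundreds of orbits and have $v^2\sim0.05$. Tapering, leakage and PN amplitude corrections will all matter for them at $\rho=100$.

## VI. Conclusions

De-chirped track energies with signed weights measure eccentricity with an error proportional to $1/\rho$. The constant is the best possible when the phases and envelope are left free. For long inspirals, this removes the SNR plateau, the equal-mass restriction, the spin restriction and the dependence on a track model found in [3].

The theorems are asymptotic and assume stationary Gaussian noise. We have performed no injection study and make no claim about run time. Each filter (7) costs two Fourier transforms, but the track search has a polynomial cost of high degree. A faster ridge finder can replace it without affecting the Proposition, provided (11) holds.

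A trusted phase model supplies additional information, and full Bayesian inference can then be much more precise. The estimator here provides an independent check that errors in such a model cannot bias.

## Appendix A: Harmonic amplitudes

Let $E$ be the eccentric anomaly. The position in the orbital plane, in units of the semi-major axis, is $(\mathrm e^{iE}-2\kappa+\kappa^2\mathrm e^{-iE})/(1+\kappa^2)$. The coefficient of $\mathrm e^{inl}$ in $\mathrm e^{ikE}$ is $(k/n)J_{n-k}(n\varepsilon)$. Squaring the position, differentiating twice in $l$ and normalising to $u_2(0)=1$ gives (2).

Let $0<\varepsilon\le0.4$, so that $\kappa\le0.21$ and $0<\kappa'\le0.57$. We use these standard facts:

- $|J_m(x)|\le(x/2)^m/m!$ for $m\ge0$.
- $J_m(x)>J_{m+1}(x)>0$ for $0<x<m+1$.
- $0\le J_m'(x)\le J_{m-1}(x)/2$ for $m\ge1$ and $0\le x\le1.2$.

*Monotonicity.* The power series give $J_1'(3\varepsilon)\ge0.23$ and $J_1(2\varepsilon)\ge0.92\varepsilon$. Hence

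$$\frac{dB_3}{d\varepsilon}\ge3J_1'-2\kappa'J_2-6\kappa J_2'-\frac{d(\kappa^4J_5)}{d\varepsilon}\ge0.69-0.21-0.38-0.01>0,$$

$$\frac{dB_2}{d\varepsilon}\le-2J_1+\frac{d(2\kappa^3J_3)}{d\varepsilon}\le-1.84\varepsilon+0.01\varepsilon<0.$$

Also $B_2\ge J_0-2\kappa J_1\ge0.67$ and $B_3\ge J_1-2\kappa J_2\ge\varepsilon$. Thus $u_3/u_2$ is positive with positive derivative. Equation (3) gives $\partial\varepsilon/\partial e>0$, so $\partial_e(U_3/U_2)>0$.

*Ordering.* Put $\hat u_n=|nB_n|/2$, and let $Y_n=\frac n2(n\varepsilon/2)^{n-2}/(n-2)!$ for $n\ge2$. Then $Y_2=1$, $Y_3=9\varepsilon/4$ and $Y_4\le0.64$. For $n\ge4$,

$$\frac{Y_{n+1}}{Y_n}=\frac\varepsilon2\Big(1+\frac1n\Big)^n\frac n{n-1}<1.$$

The Bessel bounds give $0<\hat u_n\le Y_n$ and $\hat u_{-n}\le0.07\,Y_n$ for $n\ge2$. They also give $B_1<0$ and $\hat u_{\pm1}\le0.33$.

Since $B_3$ is increasing, the values $J_1(1.2)=0.4983$, $J_2(1.2)=0.1593$ and $\kappa(0.4)=0.2087$ give $\hat u_3<0.65$. On the same scale, the lines in the second sum of (1) are at most $(1+\kappa^2)^2J_n(n\varepsilon)\le0.22$. Therefore $\hat u_2\ge0.67$, while every other quadrupole line is below 0.65.

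Near the frequency $3f_r$, track 3 has $\hat u_3\ge1.5\varepsilon$. The other two quadrupole components there are at most $0.16\varepsilon$ and $0.1\varepsilon$.

## Appendix B: Leakage (Lemma 1)

Let $V$ be smooth with compact support. Since $\chi_b$ passes $|f|\le b/2$ unchanged, Plancherel's theorem gives

$$\|\chi_bV-V\|\le(\pi b)^{-k}\|V^{(k)}\|. \tag{B1}$$

Suppose $\omega=\dot\vartheta$ does not vanish on the support of $V$. Then

$$V\mathrm e^{i\vartheta}=\partial_t\Big(\frac{V\mathrm e^{i\vartheta}}{i\omega}\Big)-\mathrm e^{i\vartheta}\,\partial_t\Big(\frac V{i\omega}\Big).$$

The filter passes only $|f|\le b$, so

$$\|\chi_b[V\mathrm e^{i\vartheta}]\|\le\|\chi_b[(2\pi bV/\omega)\,\mathrm e^{i\vartheta}]\|+\|\chi_b[\partial_t(V/\omega)\,\mathrm e^{i\vartheta}]\|. \tag{B2}$$

Track $n$ contributes $\chi_bx_n$ to $K_nh$. By (8), $\|x_n^{(k)}\|=O(\rho L^{-k})$. Equation (B1) bounds its error by $O(\rho N^{-k\delta/4})$.

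For any other component, take $V=\mathcal AwA_j$ or its conjugate, and $\omega=2\pi(\pm f_j-F_n)$. By C3 and (8), $|\omega|\ge\pi\Delta$. Moreover $\omega^{(k)}/\omega=O(N^{-3k/5})$, with constants polynomial in $j$.

Each derivative thus supplies a factor $O(N^{-3/5})$, and each division by $\omega$ a factor $O(N^{2/5})$. Both operations on $V$ in (B2) therefore gain at least $N^{-1/10}$. Iterating $k$ times bounds the contribution by $O(\rho N^{-k/10})$, with constants summable in $j$ by C1. Since $k$ is arbitrary, the lemma follows. ∎

## Appendix C: Track recovery (Lemma 2)

We use the polynomial van der Corput bound [18]: for real $q_k$,

$$\Big|\int_{-1}^1\exp\Big(i\sum_{k=1}^pq_k\tau^k\Big)d\tau\Big|\le C_p\big(\max_k|q_k|\big)^{-1/p}. \tag{C.1}$$

The noise in each $Z_i(P)$ is Gaussian with variance $O(\ln^2N/L)$. There are polynomially many pairs $(i,P)$. By a union bound, the largest noise term is $O_P(\ln^{3/2}N/\sqrt L)$. This is $o_P(\mathcal A)$, because $\mathcal A^2L\ge N^{7\delta/4}$.

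On each segment, freeze every amplitude at $t_i$ and replace every phase by its Taylor polynomial of degree $p$. By C1, the total error is

$$\mathcal A\,O\big(L/N+L^{p+1}/N^p\big)=o(\mathcal A).$$

*Track 2.* Given $P$, consider the open interval of length $\Delta$ centred on $\theta_1/L\ge0$. It excludes $-f_2$ by C3. By (C.1), the components outside it contribute $O(\mathcal A(\Delta L)^{-1/p})=o(\mathcal A)$.

If the interval also excludes $f_2$, then C4 gives $|Z_i|\le(1-g)|z_2|+o(\mathcal A)$. However, the grid point nearest the Taylor polynomial $P_2$ of track 2 gives $|z_2|-o(\mathcal A)$. The maximiser's interval therefore contains $f_2$ and, by C3, no other component.

For the maximiser it follows that $\frac12|\int\mathrm e^{2\pi i(P_2-P)}d\tau|\to1$. By (C.1), the non-constant coefficients of $P-P_2$ are $O(1)$, uniformly in $i$.

*Track 3.* We now know that $F=f_2(t_i)+O(1/L)$. Components outside $(f_2,\frac32f_2)$ are at least $b/2$ from every allowed frequency, so they contribute $O(\mathcal A(bL)^{-1/p})=o(\mathcal A)$. The true $f_3$ is allowed, since $\Delta\gg b$. The previous argument then applies, using the second part of C4.

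*Derivatives.* Bounded coefficient errors change the $k$th derivative of the frequency by $O(L^{-1-k})$. The Taylor remainder changes it by $O(L^{p-k}/N^p)$ for $k\le p$ and by $O(N^{-k})$ for $k>p$. Both are $O(L^{-1-k})$. The partition of unity preserves these bounds, which proves (8).

*Refinement.* Write $y=x+r$, where $x$ is the ideal output for the wider taper. The squared Hilbert–Schmidt norm of $K_n$ is $O(bN)$. To bound $r$ we must allow for the dependence of $F_2$ on the noise in $d^{(1)}$.

There are only $\exp[O((N/L)\ln N)]=\exp[o(bN)]$ possible functions $F_2$. For each one, the norm of the filtered noise has mean $O(\sqrt{bN}\ln N)$. It is also a Lipschitz function of the whitened noise, with constant $O(\ln N)$. Gaussian concentration, a union bound and Lemma 1 give $\|r\|=O_P(\sqrt{bN}\ln N)$.

The part $y-\chi_bx$ of $r$ is limited to $|f|\le b$. The remainder $\chi_bx-x$ and its derivatives are negligible by (B1). By Cauchy–Schwarz in frequency,

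$$\sup|r|=O_P(b\sqrt N\ln N)=o_P(\mathcal A),\qquad\sup|\dot r|=O_P(b^2\sqrt N\ln N).$$

On $[L,N-L]$ we have $|x|\ge g\mathcal A$, $\dot x/x=O(1/L)$ and $\mathrm{Im}(\dot x/x)=2\pi(f_2-F_2)$. Therefore

$$2\pi|\tilde F_2-f_2|\le\frac{|\dot r-r\dot x/x|}{|y|}=O_P\Big(\frac{N^{\delta-1}\ln N}{\rho}\Big)=o_P(1/\rho).\qquad∎$$

## Appendix D: Proofs of the theorems

**Noise-weighted norms.** Let $W$ be the filter with response $S$ or $1/S$. Let $\beta_n$ be smooth real functions of $t/N$. Put $V_n=\beta_nz_n$ on the window and zero outside, and $q=\mathrm{Re}\sum_nV_n$. We claim that

$$\int q\,Wq\,dt=\frac12\sum_n\int\beta_n^2|z_n|^2\,W(f_n)\,dt+o(\rho^2). \tag{D1}$$

The filter is a constant plus convolution with an integrable kernel. For fixed $u$, the norm $\|V_n(\cdot-u)-\mathrm e^{-2\pi if_nu}V_n\|$ is $o(\rho)$, and it never exceeds $2\|V_n\|$. Dominated convergence gives $\|WV_n-W(f_n)V_n\|=o(\rho)$. One integration by parts bounds each cross term between components by $O(\mathcal A^2/\Delta^2)=O(\rho^2N^{-1/5})$. This proves (D1).

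**Theorem 1.** Condition on $d^{(1)}$, on the event supplied by Lemma 2. Write $y_n=x_n+r_n+\zeta_n$, where $\zeta_n$ is the filtered noise. Lemma 1 gives $\|r_n\|=o(1)$. Also $\mathbb E\|\zeta_n\|^2=O(bN)=o(\rho)$. Hence

$$T=T_0+\Lambda+o_P(\rho),\qquad T_0=\sum_n\int c_n|x_n|^2dt,\qquad\Lambda=2\,\mathrm{Re}\sum_n\int c_n\bar x_n\zeta_n\,dt.$$

By Cauchy–Schwarz, $T-T_0$ and its $e'$-derivative are $o_P(\rho^2)$, uniformly on $\mathcal E$.

Equation (10) and Lemma 2 give $T_0(e)=o(\rho)$. Differentiating (10) gives

$$\sum_nU_n\,\partial_{e'}c_n=-2\sum_n(\ell_n-\bar\ell)^2\,U_n/S(F_n),$$

so $T_0'(e)=-2I+o(\rho^2)$.

The term $\Lambda(e)$ is the integral of the noise against $q=4\,\mathrm{Re}\sum_nw\,\mathrm e^{i\Theta_n}\chi_b[c_nx_n]$. It is therefore exactly Gaussian. On $[L,N-L]$, the weights are uniformly within $o(1)$ of their values $c_n^\circ$ on the true tracks. By (B1), $q$ is within $o(\rho)$ in norm of $4\,\mathrm{Re}\sum_nc_n^\circ z_n$. The noise covariance is $(1+o(1))S/2$, so (D1) gives

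$$\mathrm{Var}\,\Lambda(e)=4I+o(\rho^2).$$

For the two-track statistic, $c_3>0$ and

$$T_0(e')=\int c_3|x_2|^2\Big[\frac{U_3}{U_2}(e)-\frac{U_3}{U_2}(e')\Big]dt+o(\rho).$$

The integral has the sign of $e-e'$, and its size is at least a constant times $\rho^2|e-e'|$. With probability tending to one, that statistic therefore has a root, and all its roots are $e+o_P(1)$.

For the full statistic, $T'\le-I$ on a fixed neighbourhood of $e$ with probability tending to one, and $T(e)=O_P(\rho)$. There is exactly one root in that neighbourhood, and it is $\hat e$. The mean value theorem gives $\hat e-e=\Lambda(e)/2I+o_P(1/\rho)$. ∎

**Theorem 2.** On the window, multiply each track by

$$\big[U_n(f_2,e')/U_n(f_2,e)\big]^{1/2}\exp\big[-(e'-e)\bar\ell(t)\big],$$

and leave everything else unchanged. The exponential only changes $a(t)$. The new signal has eccentricity $e'$ and the same phases, and it satisfies the stated conditions for $e'$ near $e$.

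At $e'=e$, its derivative is $q=\mathrm{Re}\sum_n(\ell_n-\bar\ell)z_n$. By (D1), the Fisher information is $2\int q\,S^{-1}q\,dt=I+o(\rho^2)$.

For $e'=e+u/\sqrt I$, the second-order remainder has norm $O(1/\rho)$. The Gaussian log-likelihood ratio is therefore $uZ-u^2/2+o_P(1)$. For such a family, the Hájek–Le Cam theorem bounds the local asymptotic minimax risk of every estimator below by the risk of $Z$, for any symmetric bowl-shaped loss [19]. The loss $\mathbf 1\{|x|>z\}$ gives the claim. ∎

**Theorem 3.** Take as lines the terms of (1) and the $O(v)$ unequal-mass terms. Their amplitudes decay exponentially in $|n|$, which gives C1. Appendix A gives C2.

The components lie at $nf_r+mf_a$ with $|m|\le3$. Once $f_r>7f_a$, distinct components are at least $f_a\asymp N^{-2/5}$ apart. This gives C3 for small $g$.

An interval in C4 then holds at most one component, and $\frac32f_2-f_3=f_a$. The quadrupole components in $(f_2,\frac32f_2)$ are the three near $3f_r$. Since the remaining lines are $O(v)$, the ordering in Appendix A gives C4.

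The proofs of Lemma 2 and Theorem 1 are unchanged by an added signal $h_*$ with $\sup|h_*|=o(\mathcal A)$ and $\|K_nh_*\|=o(1)$ whenever (8) holds. The $O(v^2)$ remainder qualifies, because its norm is $O(\rho v^2)=o(1)$ and $\|K_n\|\le2$.

The precession terms have size $O(\mathcal Av)$. Write $\sigma_i=\varsigma\exp(2\pi i\int f_{p,i}\,dt)$, so that $\varsigma=O(v)$ and $\dot\varsigma=O(v^4)$ by (4). Each term is offset from track $n$ by

$$(n'-n)f_r+(m-2)f_a\pm f_{p,i},\qquad m=0,\pm2.$$

Since $0<f_{p,i}<f_a/2$, the modulus of this offset is at least a constant times $v^2$. Apply (B2) once, with $\varsigma$ included in $V$ and $\dot\omega=O(1/N)$. The leakage is

$$\rho\,O\Big(\frac bv+\frac1{Lv}+v^2+\frac1{Nv^3}\Big)=O(\rho v^2)=o(1).$$

Here we used $\delta<2/5$, which follows from the assumptions on $\rho$. The sum over $n'$ converges exponentially. ∎

## Appendix E: Finite-length coverage

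For a unit-variance Gaussian $X$ with mean $\mu$, direct integration gives

$$\mathbb E\exp\Big(\frac{s\lambda X^2}{1+2s\lambda}\Big)=(1+2s\lambda)^{1/2}\,\mathrm e^{s\lambda\mu^2}.$$

Hence $\mathbb E\,\mathrm e^{sG_s[c]}=\mathrm e^{sQ[c]}$, where $Q[c]=\sum_n\int c_n|K_nh|^2dt$.

Let $c^\pm$ be the positive and negative parts of $c$. By (10), replacing $|K_nh|$ with $a_*\sqrt{U_n}$ puts the vector $(\sqrt{Q[c^+]},\sqrt{Q[c^-]})$ on the diagonal. By (11) and the triangle inequality, the actual vector differs from that one by at most $\eta$ times its length. Its angle $\vartheta$ from the diagonal thus satisfies $|\sin\vartheta|\le\eta$, and

$$|Q[c]|=|\sin2\vartheta|\,Q[|c|]\le2\eta\,Q[|c|].$$

So $Q[\pm c-2\eta|c|]\le0$. By Markov's inequality, used as in [20], each of the two conditions fails with probability at most $\mathrm e^{-H}=\alpha/2$.

For the width, note that $s\asymp1/\rho$, $\max|\lambda_i|=O(1)$ and $\sum|\lambda_i|=O(bN)$. Expanding in $s$ gives

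$$G_s\big[\pm c-2\eta|c|\big]=\pm T-2s\sum_i\lambda_i^2X_i^2+o_P(\rho).$$

The sum is the squared norm of $\mathrm{Re}\sum_nK_n^\dagger c_ny_n$, weighted by the noise covariance. It is $O_P(\rho^2)$ uniformly in $e'$, so accepted values near $e$ lie within $O_P(1/\rho)$ of $e$. There it equals $I+o_P(\rho^2)$, by the variance calculation in Appendix D.

The conditions become $|T|\le H/s+2sI+o_P(\rho)=2\sqrt{2HI}+o_P(\rho)$. Dividing by the slope $2I$ gives the stated half-width. ∎
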